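\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\En}{\mathcal E}
\newcommand{\Wt}{\widetilde W}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks
\begin{document}

\title{Logarithmic Sobolev inequalities for invariant measures of stochastic reaction-diffusion equations with multiplicative space-time white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
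\maketitle

\begin{abstract}
We prove the logarithmic Sobolev inequality for the invariant measure of the stochastic Allen--Cahn equation on an interval with multiplicative space-time white noise. The noise coefficient is any Lipschitz function bounded between two positive constants. The result holds for all drifts with at least cubic damping, with no smallness or global dissipativity condition, and it yields Talagrand's inequality in the uniform metric. In contrast, for every stable linear drift we construct a smooth, bounded, uniformly elliptic noise coefficient with arbitrarily small Lipschitz constant for which the logarithmic Sobolev inequality is false. Both proofs study how the energy of the F\"ollmer drift is distributed in space and time.
\end{abstract}

\tableofcontents

\section{Introduction}

We study the equilibrium of the equation
\begin{equation}\label{spde}
\left\{
\begin{aligned}
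du(t,x)&=\tfrac12\partial_{xx}u(t,x)\,dt+b(u(t,x))\,dt+\sigma(u(t,x))\,W(dt,dx),\quad x\in[0,1],\\
u(t,0)&=u(t,1)=0,
\end{aligned}\right.
\end{equation}
in which $W$ is a space-time white noise and $b,\sigma:\R\to\R$. The state space is $\X=C_0([0,1])$, and the main example is the Allen--Cahn drift $b(u)=\gamma u-u^3$, $\gamma\in\R$. Our aim is to decide whether the invariant measure satisfies a logarithmic Sobolev inequality. We begin with the definitions.

Let $\mathcal C$ be the class of functions $g(\xi)=G(\langle\xi,e_1\rangle,\dots,\langle\xi,e_n\rangle)$ on $\X$, where $G\in C_b^2(\R^n)$ and $e_i\in L^2=L^2([0,1])$. Write $\nabla g$ for the $L^2$-gradient. For a probability measure $\mu$ on $\X$, put
\[
I(g)=\int\|\nabla g\|_{L^2}^2\,d\mu,\qquad \Ent_\mu(f)=\mu(f\log f)-\mu(f)\log\mu(f).
\]
We denote relative entropy by $H(\nu|\mu)$ and the quadratic Wasserstein distance by $W_2$.

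\begin{definition}
The measure $\mu$ satisfies the \emph{logarithmic Sobolev inequality} (LSI) if, for some $C<\infty$,
\begin{equation}\label{lsi}
\Ent_\mu(g^2)\le C\,I(g),\qquad g\in\mathcal C .
\end{equation}
It satisfies \emph{Talagrand's inequality} $T_2$ for a metric on $\X$ if, for some $C<\infty$, $W_2(\nu,\mu)^2\le 2CH(\nu|\mu)$ for all probability measures $\nu$.
\end{definition}

The LSI of Gross \cite{G75} implies $T_2$, which implies the Poincar\'e inequality \cite{OV00,Go09}. The first implication cannot be reversed \cite{CG06}. We refer to \cite{BGL14} for the general theory.

For additive noise, the LSI for invariant measures of dissipative reaction-diffusion equations is due to Da Prato, Debussche and Goldys \cite{DDG02}; see also \cite{WZ06,ABF23}. For non-reversible diffusions in $\R^d$ with a constant diffusion matrix, Monmarch\'e and Wang \cite{MW23} obtained the LSI for classes of drifts that are dissipative only at infinity.

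For multiplicative white noise, only weaker inequalities have been available. Wang and Zhang \cite{WZ14} proved Poincar\'e and log-Harnack inequalities for the transition probabilities. Talagrand's inequality on a finite time interval was proved in \cite{KS19,SZ19,WZ20}. The work closest to ours is that of Shang and Zhang \cite{SZ26}. They proved $T_2$ for the invariant measure, in the $L^2$ and uniform metrics, when $\sigma$ is bounded and Lipschitz and $(b(x)-b(y))(x-y)\le-\alpha(x-y)^2$, with $\alpha$ above a threshold that depends on the Lipschitz constant of $\sigma$. We know of no earlier LSI for the invariant measure of \eqref{spde} with a non-constant $\sigma$.

There are three obstacles. First, the invariant measure has no known formula and reversibility is not available, so Gross's equivalence between hypercontractivity and the LSI cannot be used. Second, the semigroup proofs for additive noise rest on the estimate $|\nabla\Pi_tg|\le C\,\Pi_t|\nabla g|$ for the transition semigroup $\Pi_t$. With multiplicative noise the derivative of the flow is unbounded, and the squared estimate of \cite{WZ14} does not suffice for these proofs. Third, the inequality can be false. We show that it may fail even for $b(u)=-\alpha u$ with $\alpha$ large and the Lipschitz constant of $\sigma$ small. A proof must therefore use more than dissipativity.

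We prove that cubic damping is enough, for every bounded, Lipschitz and uniformly elliptic $\sigma$. Here is an outline. Tilt the stationary process by $g^2(u(1))$, and let $h$ be the drift that the noise acquires. This is the F\"ollmer drift \cite{F85}, which Lehec \cite{L13} used to prove Gaussian functional inequalities. No other drift reaches the same endpoint at a much lower cost, so the energy $\iint h^2$ behaves like that of a minimizer in the calculus of variations. We establish three facts about it.
\begin{enumerate}
\item By the cubic damping, if $\log g^2(u(1))\approx N$, then there are parabolic boxes, of widths $r$ and energies much larger than $1/r$, with $\sum r^{-3}$ almost as large as $N$.
\item The local energy satisfies a doubling inequality. Hence near each such box there is a much shorter time scale $s$ at which the energy is close to $s^{-1/2}$.
\item At that energy level the noise is nearly additive. This forces the local $L^2$-mass of $\nabla\log g$ to be at least about $1/(rs)\gg r^{-3}$.
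\end{enumerate}
The competing drifts in the first two steps use the singular feedback from the coupling method of \cite{ATW06,W11}. The second step also uses Widman's hole-filling argument \cite{Wi71}.

Section \ref{s:main} contains the hypotheses and the results. Section \ref{s:pert} estimates perturbations of the solution, and Section \ref{s:energy} proves the three facts above. The LSI is deduced in Section \ref{s:proof}, and the counterexample is built in Section \ref{s:counter}. The Appendix gives a weighted bound for stochastic convolutions.

\section{Framework and main results}\label{s:main}

Let $P_t$ be the Dirichlet semigroup of $\frac12\partial_{xx}$ on $[0,1]$ and $p_t(x,y)$ its kernel. Solutions are continuous adapted random fields that satisfy the mild form of the equation. For a space-time field $k$, we write $\|k\|$ for its norm in $L^2(dt\,dx)$. For a random variable, $\|\cdot\|_q$ is the norm in $L^q(\Omega)$. For an interval $B\subset[0,1]$, let $B^\rho=\{x\in[0,1]:\dist(x,B)\le\rho\}$. Our hypotheses are the following.

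\medskip
\noindent{\bf (H1)} $\sigma$ is Lipschitz, with constant $L_\sigma$.

\smallskip
\noindent{\bf (H2)} $b$ is locally Lipschitz, and there are $L_b\ge0$ and $c_b>0$ such that
\[
(b(x)-b(y))(x-y)\le L_b(x-y)^2-c_b(x-y)^4,\qquad x,y\in\R .
\]

\noindent{\bf (H3)} $0<k_\sigma\le\sigma(x)\le K_\sigma<\infty$ for all $x\in\R$.
\medskip

Every polynomial of odd degree at least three with negative leading coefficient satisfies (H2). Under these hypotheses \eqref{spde} has a unique global solution for each initial value in $\X$. This follows by truncating $b$ and using the a priori bound in the proof of Lemma \ref{l:pert}(i); see also \cite{C03}. Let $\Pi_t$ be the transition semigroup. We shall use the comparison theorem \cite{DP93}: two solutions with the same Lipschitz $\sigma$ and the same noise stay ordered if their initial values and their locally Lipschitz drifts are ordered.

\begin{theorem}\label{t:main}
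Assume (H1)--(H3). Then \eqref{spde} has a unique invariant probability measure $\mu$, and the following hold.
\begin{itemize}
\item[(i)] $\mu$ satisfies the logarithmic Sobolev inequality \eqref{lsi}.
\item[(ii)] There are $\beta>0$, depending only on $K_\sigma/k_\sigma$, and $C<\infty$ such that
\[
\int g^2(\log_+g^2)^{1+\beta}\,d\mu\le C\,(1+I(g))\qquad\text{for all }g\in\mathcal C\text{ with }\mu(g^2)=1 .
\]
\item[(iii)] $\mu$ satisfies $T_2$ for the uniform metric.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t:counter}
Let $b(u)=-\alpha u$ with $\alpha>-\pi^2/2$. There is $K=K(\alpha)$ with the following property. For every $L_0>0$ there is a smooth $\sigma:\R\to[1,K]$, with bounded derivatives of all orders and $|\sigma'|\le L_0$, such that the unique invariant measure of \eqref{spde} does not satisfy \eqref{lsi} for any $C$.
\end{theorem}

\begin{remark}
For $\alpha>0$ and small $L_0$, the measure in Theorem \ref{t:counter} satisfies $T_2$ in the uniform metric by \cite[Theorem 2.2]{SZ26}. So that result cannot be upgraded to an LSI under its own hypotheses. Theorem \ref{t:main}(iii) covers multi-well drifts and arbitrary $L_\sigma$, but unlike \cite{SZ26} it needs ellipticity and gives no explicit constant. We do not treat drifts whose growth is strictly between linear and cubic.
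\end{remark}

\section{Estimates for perturbations of the solution}\label{s:pert}

We assume (H1)--(H3) in Sections \ref{s:pert}--\ref{s:proof}. In this section $\Wt$ is a white noise under a probability $\Q$, and $u$ is any continuous adapted field. On a window $[t_0,t_0+s)$ with $s\le1$, consider
\begin{equation}\label{z}
dz=\big[\tfrac12\partial_{xx}z+b(u+z)-b(u)-\lambda(t)z+\varphi\big]dt+[\sigma(u+z)-\sigma(u)]\,d\Wt
\end{equation}
with Dirichlet boundary conditions. Here $\lambda\ge0$ is deterministic and locally bounded, and $\varphi$ is predictable with $\|\varphi\|<\infty$. Put $\kappa(t)=\exp\int_{t_0}^t(L_b-\lambda)$. Let $y\ge0$ solve the Dirichlet problem
\begin{equation}\label{y}
\partial_ty=\tfrac12\partial_{xx}y+(L_b-\lambda)y-c_by^3+|\varphi|,\qquad y(t_0)=|z(t_0)| .
\end{equation}

\begin{lemma}\label{l:pert}
Equation \eqref{z} has a unique solution on the window. Let $q\ge8$.
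\begin{itemize}
\item[(i)] We have $|z|\le y+X$ for a random variable $X$ with $\|X\|_q\le C_q\,s^{\frac14-\frac1{2q}}$.
\item[(ii)] Suppose that $z(t_0)$ and $\varphi$ vanish for $x$ outside an interval $B$. Suppose also that, for some $t_1$, $\lambda=0$ before $t_1$ and $\varphi=0$ after $t_1$. Let $\omega(x)=\exp(\dist(x,B)/\sqrt s)$. If $s\le s_0(q)$, then
\[
\Big\|\sup_{t,x}\frac{\omega(x)|z(t,x)|}{\kappa(t)}\Big\|_q\le C\,\Big\|\sup_x|z(t_0,x)|+s^{1/4}\|\varphi\|\Big\|_q .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\gamma=\sigma(u+z)-\sigma(u)$, $\mathcal L=\partial_t-\frac12\partial_{xx}-L_b+\lambda$, and
\[
Z(t,x)=\kappa(t)\int_{t_0}^t\!\int_0^1p_{t-t'}(x,x')\,\kappa(t')^{-1}\gamma(t',x')\,\Wt(dt',dx').
\]
We claim that, pathwise,
\begin{equation}\label{barrier}
|Z|\le\Theta\ \text{ and }\ \mathcal L\Theta\ge0\quad\Longrightarrow\quad|z|\le y+2\Theta .
\end{equation}
Put $v=z-Z-\Theta-y$. Where $v>0$ we have $z>y$, hence $b(u+z)-b(u)\le L_bz-c_by^3$, hence $\mathcal Lv\le0$. Also $v\le0$ on the parabolic boundary. Testing against $v_+$ gives $v\le0$. The same argument applies to $-z$, which proves \eqref{barrier}.

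For (i), take $\Theta=e^{L_b(t-t_0)}\sup|Z|$ and apply Lemma \ref{l:conv} with the weight $\kappa$, using $|\gamma|\le K_\sigma$. Applied up to stopping times, this bound also shows that the local solution does not explode.

For (ii), let $S=\sup\omega|Z|/\kappa$. Take $\Theta=S\kappa(t)e^{(t-t_0)/2s}e(x)$, where $e(x)$ is one of
\[
1,\qquad e^{-(x-\sup B)/\sqrt s},\qquad e^{(x-\inf B)/\sqrt s}.
\]
The minimum of these three functions is $1/\omega$. So \eqref{barrier} gives $\omega|z|/\kappa\le\omega y/\kappa+4S$. Dropping the cubic term in \eqref{y} and using \eqref{gauss}, we get
\[
\omega y/\kappa\le C\big(\sup|z(t_0)|+s^{1/4}\|\varphi\|\big).
\]
By Lemma \ref{l:conv} and (H1), $\|S\|_q\le C_qL_\sigma s^{1/8}\|\sup\omega|z|/\kappa\|_q$. On compact subwindows the last norm is finite by (i), whenever the right side in (ii) is finite. It can therefore be absorbed for small $s$.
\end{proof}

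From now on $N$ is a large parameter and $L=\log N$. A statement holds \emph{with overwhelming probability} (w.o.p.) on an event $A$ if, for every $m$ and all $N\ge N_0(m)$, the $\Q$-probability that $A$ occurs and the statement fails is at most $N^{-m}$. The threshold $N_0(m)$ may depend on $b$ and $\sigma$, but not on test functions, intervals, times or initial values. Polynomially many such statements thus hold simultaneously w.o.p. If $\|Y\|_q\le C_qa$ for every $q$ and $N\ge N_0(q)$, then $|Y|\le N^\epsilon a$ w.o.p.\ for each fixed $\epsilon>0$. We also use the exponential martingale inequality
\begin{equation}\label{expmart}
\Q\Big(\Big|\iint k\,d\Wt\Big|\ge\tfrac14\|k\|^2+x\Big)\le2e^{-x/2}.
\end{equation}

Let $r_*$ be the power of $2$ in $(\frac12N^{-7/20},N^{-7/20}]$, and let $s_*=r_*^2$.

\begin{lemma}\label{l:couple}
Consider \eqref{z} on $[0,1)$ with any initial value and $\lambda(t)=\frac{100}{1-t}\1_{t\ge1/2}$. Suppose that $\|\varphi\|^2\le16K_\sigma^2N$ and that $\varphi=0$ after $1-s_*$. For large $N$, almost surely $\|\lambda z\|<\infty$ and $z(t)\to0$ uniformly as $t\uparrow1$. Moreover, w.o.p.,
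\[
\|\lambda z\|^2\le C\iint\frac{|\varphi|^{4/3}}{1-t}\,dx\,dt+N^{4/5}.
\]
\end{lemma}

\begin{proof}
By \eqref{y} and Young's inequality, $Y(t)=\|y(t)\|_{L^2}^2$ satisfies
\[
Y'\le-2\lambda Y-c_bY^2+C+C\int_0^1|\varphi|^{4/3}dx .
\]
Hence $Y(1/2)\le C+C\iint|\varphi|^{4/3}$, whatever the initial value. Differentiating $Y/(1-t)$ on $[1/2,1-s_*]$ gives
\[
\frac{Y(1-s_*)}{s_*}+\int_{1/2}^{1-s_*}\frac{Y\,dt}{(1-t)^2}\le CL+C\iint\frac{|\varphi|^{4/3}}{1-t}.
\]
After $1-s_*$ we have $Y(t)\le C((1-t)/s_*)^{200}\,Y(1-s_*)$. So $\|\lambda y\|^2$ obeys the same bound.

On $\{1-t\ge s_*N^{-1/20}\}$ we use $|z|\le y+X$. The contribution of $X$ to $\|\lambda z\|^2$ is at most $CX^2N^{3/4}$, which is at most $\frac12N^{4/5}$ w.o.p.

Finally, the sum of the solution of $\dot y=L_by-c_by^3$ started from $+\infty$ and the linear response to $|\varphi|$ is a supersolution of \eqref{y}. Thus $y(1-s_*)\le C\sqrt N$. Apply Lemma \ref{l:pert}(i), and then (ii) on $[1-s_*,1)$ with $B=[0,1]$. We obtain $|z|\le X'\sqrt N((1-t)/s_*)^{100}$ there, with $\|X'\|_q\le C_q$. This proves the almost sure claims. It also shows that $\{1-t\le s_*N^{-1/20}\}$ contributes at most $1$ w.o.p.
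\end{proof}

\begin{lemma}\label{l:girs}
Let $u'$ solve \eqref{spde} on $[0,1]$ with $dW$ replaced by $d\Wt+h'\,dt\,dx$, where $h'$ is predictable and $\|h'\|<\infty$ a.s. Put $R'=\exp(-\iint h'\,d\Wt-\frac12\|h'\|^2)$. Then for every measurable $G\ge0$,
\[
\E^\Q[R'\,G(u'(1))\mid\mathcal F_0]\le\Pi_1G(u'(0)).
\]
\end{lemma}

\begin{proof}
If $\|h'\|\le n$, Girsanov's theorem and uniqueness in law give equality. In general, switch $h'$ off when its accumulated norm reaches $n$. This changes nothing on $\{\|h'\|<n\}$. Restrict the expectation to this event and let $n\to\infty$.
\end{proof}

\begin{lemma}\label{l:gap}
There is a unique invariant probability measure $\mu$. For some integer $n$, $\Var_\mu(\Pi_ng)\le\frac12\Var_\mu(g)$ for all $g\in L^2(\mu)$.
\end{lemma}

\begin{proof}
Let $u$ solve \eqref{spde} from $\xi$. Apply Lemma \ref{l:couple} with $\Wt=W$, $\varphi=0$, $z(0)=\xi'-\xi$ and a fixed large $N$. Then $u'=u+z$ is as in Lemma \ref{l:girs}, with $h'=-\lambda z/\sigma(u')$ and $u'(1)=u(1)$. By \eqref{expmart}, $R'\ge c$ with probability at least $3/4$, where $c\in(0,1)$ does not depend on $\xi,\xi'$. Hence $\Pi_1(\xi',A)\ge c(\Pi_1(\xi,A)-\frac14)$, and so
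\[
\Pi_1(\xi,A)-\Pi_1(\xi',A)\le1-3c/4 .
\]
Thus $\Pi_1$ is a strict contraction in total variation. Its unique fixed point $\mu$ is invariant for all $\Pi_t$. The operator $\Pi_n-\mu$ tends to zero in norm on $L^\infty(\mu)$ and has norm at most $2$ on $L^1(\mu)$. Interpolation completes the proof.
\end{proof}

\section{Local energy of the F\"ollmer drift}\label{s:energy}

Fix $g\in\mathcal C$ with $\inf g>0$ and $\mu(g^2)=1$, and put $f=g^2$. Under $\PP$, let $u(0)$, $\xi'$ and $W$ be independent, with $u(0)$ and $\xi'$ of law $\mu$, and let $u$ solve \eqref{spde}. We use the filtration generated by $W$ and the two initial variables. Set
\[
d\Q=f(u(1))\,d\PP,\qquad m_0=\Pi_1f(u(0)).
\]
By martingale representation and Girsanov's theorem, there is a predictable field $h$ such that $d\Wt=dW-h\,dt\,dx$ is a white noise under $\Q$ and
\begin{equation}\label{follmer}
f(u(1))=m_0\exp\Big(\iint h\,d\Wt+\tfrac12\|h\|^2\Big).
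\end{equation}
Define
\[
\En(B,s)=\int_{1-s}^1\int_Bh^2\,dx\,dt,\qquad\Omega_N=\{\|h\|^2\le16N\}.
\]
Let $\bar h$ be $h$ switched off when its accumulated energy reaches $16N$, so that $\bar h=h$ on $\Omega_N$. Since $\Q(m_0<e^{-N})\le e^{-N}$, \eqref{expmart} and \eqref{follmer} show that
\begin{equation}\label{omegaN}
\Omega_N\text{ occurs w.o.p.\ on }\{\log f(u(1))\le2N\}.
\end{equation}

If $z$ solves \eqref{z}, then $u'=u+z$ solves the equation in Lemma \ref{l:girs} with
\begin{equation}\label{hprime}
h'=\frac{\sigma(u)h+\varphi-\lambda z}{\sigma(u')} .
\end{equation}
A perturbation that starts from $0$ is extended by $0$ to earlier times. For such perturbations, Lemma \ref{l:girs} gives $\E^\Q[m_0^{-1}R'G(u'(1))]\le\mu(G)$. By \eqref{follmer}, this reads
\begin{equation}\label{basic}
\E^\Q\Big[e^{\Lambda}\,\frac{G(u'(1))}{f(u(1))}\Big]\le\mu(G),\qquad
\Lambda=\iint(h-h')\,d\Wt+\tfrac12\|h\|^2-\tfrac12\|h'\|^2 .
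\end{equation}

\subsection{Counting boxes of large energy}

A dyadic interval $D\subset[0,1]$ of length $r$ is called \emph{active} if
\[
r_*\le r\le N^{-1/5}\qquad\text{and}\qquad\En(D,r^2)>N^{1/20}/r .
\]

\begin{proposition}\label{p:count}
W.o.p.\ on $\Omega_N\cap\{\log f(u(1))\ge N\}$, we have $\sum_{D\text{ active}}|D|^{-3}\ge NL^{-5}$.
\end{proposition}

\begin{proof}
Use Lemma \ref{l:couple} with $z(0)=\xi'-u(0)$ and $\varphi=-\sigma(u)\bar h\1_{t\le1-s_*}$. Then $u'(1)=u(1)$, and $u'(0)=\xi'$ has law $\mu$ under $\Q$. Lemma \ref{l:girs} gives $\E^\Q[R'f(u(1))]\le1$. By Markov's inequality and \eqref{expmart}, $\log f(u(1))\le\|h'\|^2+2L^2$ w.o.p. By \eqref{hprime} and Lemma \ref{l:couple}, w.o.p.\ on our event,
\[
N\le C\,\En([0,1],s_*)+C\int_0^{1-s_*}\!\!\int_0^1\frac{|h|^{4/3}}{1-t}\,dx\,dt .
\]
For a dyadic interval $D$ of length $r$, put $e_D=\En(D,r^2)$. By H\"older's inequality, the part of the last integral over $D\times\{r^2/4\le1-t\le r^2\}$ is at most $4r^{-1}e_D^{2/3}$. For $r=r_*$ we have $e_D\le16N\le r^{-3}$, so $e_D\le r^{-1}e_D^{2/3}$. Therefore
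\[
N\le C\sum_{r_*\le r\le1}\ \sum_{|D|=r}r^{-1}e_D^{2/3}.
\]
There are $O(L)$ scales, and $\sum_{|D|=r}e_D\le16N$ at each of them. At a given scale we discard three kinds of terms.
\begin{itemize}
\item If $r>N^{-1/5}$, the whole scale contributes at most $r^{-4/3}(16N)^{2/3}\le CN^{14/15}$.
\item Terms with $e_D\le N^{1/20}/r$ contribute at most $r^{-8/3}N^{1/30}\le CN^{29/30}$.
\item Terms with $e_D\ge L^6r^{-3}$ contribute at most $L^{-2}\sum e_D\le16NL^{-2}$.
\end{itemize}
The total discarded is $o(N)$. Each remaining term comes from an active interval and is at most $L^4r^{-3}$.
\end{proof}

\subsection{A doubling inequality}

\begin{proposition}\label{p:double}
There are $a\in(1,2]$ and $C_*\ge1$, depending only on $K_\sigma/k_\sigma$, with the following property. If $N^{-3}\le s\le N^{-1/3}$ and $B$ is an interval with $|B|\le N^{-1/6}$, then w.o.p.\ on $\Omega_N$,
\[
\En(B,as)\le C_*\big(\En(B^{\sqrt sL^4},s)+N^{-1/10}s^{-1/2}\big).
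\]
\end{proposition}

\begin{proof}
Put $\epsilon_s=N^{-1/10}s^{-1/2}\ge N^{1/15}$, $e(B)=\En(B,as)-\En(B,s)$ and $B^+=B^{\sqrt sL^2}$. For now we allow $|B|\le3L^4N^{-1/6}$. Solve \eqref{z} on $[1-as,1)$, starting from $0$, with
\[
\varphi=-\sigma(u)\bar h\,\1_{x\in B}\1_{t\le1-s},\qquad\lambda=\tfrac{100}{1-t}\1_{t>1-s}.
\]
Here $\kappa(t)\le2\min\{1,((1-t)/s)^{100}\}$ for large $N$. By Lemma \ref{l:pert}(ii), $u'(1)=u(1)$ and $\|h'\|<\infty$ a.s., and $\omega|z|\le N\kappa$ w.o.p. Take $G=f$ in \eqref{basic} and use \eqref{expmart}. We find that, w.o.p.,
\begin{equation}\label{minimal}
\iint\Big[\tfrac12h^2-\tfrac12h'^2-\tfrac14(h-h')^2\Big]dx\,dt\le2L^2 .
\end{equation}
We bound the left side from below on $\Omega_N$.

Outside $B^+$ we have $|z|\le N^{-20}\kappa$ and $|h-h'|\le C|z|(|h|+\lambda)$. So $h-h'$ has $L^2$-norm at most $N^{-10}$ there, and this region contributes at least $-1$.

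On $B\times[1-as,1-s]$ we have $h'=0$, and the contribution is $e(B)/4$.

On the rest of $B^+\times[1-as,1]$ the integrand is at least $-C_1(h^2+\lambda^2z^2/k_\sigma^2)$. Here and below, $C_1,C_2,C_3$ depend only on $K_\sigma/k_\sigma$. The region $1-t\le sN^{-1/20}$ contributes at most $1$ to $\|\lambda z\|^2$, since $|z|\le N\kappa$. Elsewhere we use $|z|\le y+X$. From \eqref{y} we get $\|y(1-s)\|_{L^2}^2\le2(a-1)s\|\varphi\|^2$, and hence
\[
\|\lambda y\|^2/k_\sigma^2\le C_2(a-1)e(B).
\]
The contribution of $X$ is at most $C|B^+|X^2N^{1/20}/s$. This is $o(\epsilon_s)$ w.o.p., because $|B^+|\le4L^4N^{-1/6}$ and $X^2\le N^{1/100}s^{1/2}$ w.o.p.

Thus \eqref{minimal} yields
\[
e(B)\le C_3\big[e(B^+)-e(B)+\En(B^+,s)+(a-1)e(B)+\epsilon_s\big].
\]
Choose $a$ with $C_3(a-1)\le\frac12$, and put $\varsigma=2C_3/(2C_3+1)<1$. Then
\[
e(B)\le\varsigma\big[e(B^+)+\En(B^+,s)+\epsilon_s\big].
\]
Starting from $|B|\le N^{-1/6}$, iterate this $\lfloor L^2\rfloor$ times. The remainder $16N\varsigma^{\lfloor L^2\rfloor}$ is smaller than $\epsilon_s$, and the result follows.
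\end{proof}

We now fix
\begin{equation}\label{beta}
\beta_0=\frac{\log a}{20\log(4C_*)}\le\frac1{40},\qquad\delta=\frac{\beta_0}8,\qquad\theta(s)=N^{-\delta}s^{-1/2}.
\end{equation}

\subsection{From energy to the gradient}

For an interval $B$, define the event
\[
A(B,s)=\Omega_N\cap\big\{\En(B,s)\ge\theta(s),\ \ \En(B^{\sqrt sL^2},s)\le4C_*\theta(s)\big\}.
\]

\begin{proposition}\label{p:fisher}
For large $N$, all $N^{-3}\le s\le N^{-1/3}$ and all intervals $B$,
\[
\Q(A(B,s))\le N^{2\delta}s\,(|B|+2\sqrt s)\int_\X\int_0^1e^{-\dist(x,B)/\sqrt s}\,|\nabla g(\xi)(x)|^2\,dx\,\mu(d\xi)+N^{-20}.
\]
\end{proposition}

\begin{proof}
Write $A=A(B,s)$, $\theta=\theta(s)\ge N^{1/10}$, $\omega=\exp(\dist(\cdot,B)/\sqrt s)$ and $\eta_0=L^2/\theta$.

\textbf{Step 1. A path of perturbations.} Let $\tau$ be the first time at which the energy of $h$ on $B$, counted from $1-s$, reaches $\theta$, with $\tau=1$ if there is none. Let $\chi$ be the indicator of $B\times[1-s,\tau]$. For $0\le\eta\le\eta_0$, solve \eqref{z} on $[1-s,1]$ from $0$, with $\lambda=0$ and $\varphi=-\eta\chi\sigma(u)h$. Put $u^\eta=u+z$.

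The difference $u^\eta-u^{\eta'}$ solves \eqref{z} with $u^{\eta'}$ in place of $u$. Since $s^{1/4}\theta^{1/2}=N^{-\delta/2}$, Lemma \ref{l:pert}(ii) gives
\begin{equation}\label{lipeta}
\big\|\sup\omega|u^\eta-u^{\eta'}|\big\|_q\le C|\eta-\eta'|N^{-\delta/2}.
\end{equation}
By \eqref{hprime}, $h-h'=(\eta\chi+\rho^\eta)h$, where $\rho^\eta=(1-\eta\chi)(1-\sigma(u)/\sigma(u^\eta))$. We have $\rho^0=0$, and $\rho^\eta$ also satisfies \eqref{lipeta}.

\textbf{Step 2. The gain along the path.} Let $\hat h$ be $h\1_{t\ge1-s}$, switched off when $\iint\omega^{-1}h^2$, counted from $1-s$, reaches $(4C_*+1)\theta$. On $A$ this level is never reached, because $16Ne^{-L^2}<\theta$. So on $A$ the exponent in \eqref{basic} equals $\Lambda_\eta=\eta\theta+\hat\Lambda_\eta$, where
\[
\hat\Lambda_\eta=\iint(\eta\chi+\rho^\eta)\hat h\,d\Wt+\iint\rho^\eta\hat h^2-\frac12\iint(\eta\chi+\rho^\eta)^2\hat h^2 .
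\]
By \eqref{lipeta} and the Burkholder--Davis--Gundy inequality,
\[
\|\hat\Lambda_\eta-\hat\Lambda_{\eta'}\|_q\le C_q|\eta-\eta'|\big(\theta^{1/2}+N^{-\delta/2}\theta+\eta_0\theta\big)\le C_q|\eta-\eta'|\,\theta N^{-\delta/2}.
\]
By Kolmogorov's chaining argument, the supremum of $|\hat\Lambda_\eta|$ over the dyadic fractions $\eta$ of $\eta_0$ has $L^q$-norm at most $C_qL^2N^{-\delta/2}$. Let $A'$ be the part of $A$ where this supremum is at most $1$. Then $A'$ occurs w.o.p.\ on $A$. For these $\eta$, \eqref{basic} gives
\begin{equation}\label{gain}
\E^\Q\big[\1_{A'}\,G(u^\eta(1))/f(u(1))\big]\le e^{1-\eta\theta}\mu(G).
\end{equation}
Take $G=f$ and $\eta=\eta_0$. Since $\eta_0\theta=L^2$, we see that $g(u^{\eta_0}(1))\le\frac12g(u(1))$ w.o.p.\ on $A'$.

\textbf{Step 3. Integration along the path.} Let $n$ be a power of $2$ and $\xi_i=u^{i\eta_0/n}(1)$. Put $G(\xi)=\|\omega^{-1}\nabla g(\xi)\|_{L^1}^2$ and
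\[
S_n=\frac1n\sum_{i<n}\frac{G(\xi_i)}{f(u(1))},\qquad T_n=n\sum_{i<n}\sup_x\,\omega^2|\xi_{i+1}-\xi_i|^2 .
\]
Taylor's formula and the Cauchy--Schwarz inequality give
\[
|g(\xi_n)-g(\xi_0)|/g(\xi_0)\le(S_nT_n)^{1/2}+C_gT_n/n ,
\]
where $C_g$ depends on $g$. By \eqref{lipeta}, $\|T_n\|_q\le C\eta_0^2N^{-\delta}=CL^4N^\delta s$. Hence $T_n\le N^{3\delta/2}s$ w.o.p., uniformly in $n$. Choose $n\ge4C_gN^{3\delta/2}s$. Then $S_n\ge(16N^{3\delta/2}s)^{-1}$ w.o.p.\ on $A'$.

On the other hand, $\E^\Q[\1_{A'}S_n]\le e\,\mu(G)$ by \eqref{gain}. Markov's inequality now gives $\Q(A)\le N^{2\delta}s\,\mu(G)+N^{-20}$. Finally, $G\le(|B|+2\sqrt s)\int\omega^{-1}|\nabla g|^2dx$.
\end{proof}

\section{Proof of the main result}\label{s:proof}

\begin{proof}[\bf Proof of Theorem \ref{t:main}(ii)]
Replacing $g$ by $((g^2+\epsilon)/(1+\epsilon))^{1/2}$ and letting $\epsilon\to0$, we may assume $\inf g>0$.

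Fix a dyadic interval $D$ of length $r\in[r_*,N^{-1/5}]$. Put $B_j=D^{jrL^4}$ for $0\le j\le L^2$, so that $|B_j|\le3rL^6\le N^{-1/6}$. Put $s_i=r^2a^{-i}$ for $0\le i\le i_*$, where $i_*=O(L)$ is the last index with $s_i\ge N^{-3}$. Let $n=\lfloor L/(20\log(4C_*))\rfloor$. We claim that w.o.p.\ on $\Omega_N\cap\{D\text{ is active}\}$,
\begin{equation}\label{claim}
A(B_j,s_i)\text{ occurs for some }j\le L^2\text{ and some }n\le i\le i_* .
\end{equation}

Let $x(i,j)=\En(B_j,s_i)/\theta(s_i)$. On $\Omega_N$ we have $x(i_*,j)<1$. Since $D$ is active, $x(0,j)>N^{1/20}\ge(4C_*)^n$. Proposition \ref{p:double} gives, w.o.p.\ and for all indices at once,
\begin{equation}\label{rec}
x(i,j)\le4C_*\max\{x(i+1,j+1),1\}.
\end{equation}
By induction, $x(k,k)>(4C_*)^{n-k}$ for $k\le n$.

Let $i_j$ be the largest $i$ with $x(i,j)\ge1$. Then $i_j$ is nondecreasing in $j$, $i_j<i_*$, and $i_n\ge n$. As $i_*=O(L)$, there is $j\in[n,L^2-2]$ with $i_j=i_{j+2}=:i$. For this pair, $x(i,j)\ge1$ and $x(i+1,j+2)<1$. By \eqref{rec}, $x(i,j+1)\le4C_*$. This proves \eqref{claim}.

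For $i\ge n$ we have $s_i\le2r^2N^{-\beta_0}$ by \eqref{beta}. There are $O(L^3)$ pairs $(i,j)$. So Proposition \ref{p:fisher} gives
\[
\Q(\Omega_N,\ D\text{ active})\le CL^9N^{2\delta-\beta_0}r^3\int_\X\int_0^1w_D\,|\nabla g|^2\,dx\,d\mu+N^{-19},
\]
where $w_D(x)=\exp(-\dist(x,D^{rL^6})/r)$. Since $\sum_{|D|=r}w_D\le CL^6$, summing over $D$ and $r$ yields
\[
\E^\Q\Big[\1_{\Omega_N}\sum_{D\text{ active}}|D|^{-3}\Big]\le CL^{16}N^{-3\beta_0/4}I(g)+N^{-15}.
\]
We combine this with \eqref{omegaN} and Proposition \ref{p:count}. For $N\ge N_0$, with $N_0$ independent of $g$,
\[
\mu\big(f\1_{\{N\le\log f<2N\}}\big)=\Q\big(N\le\log f(u(1))<2N\big)\le N^{-1-\beta_0/2}I(g)+N^{-10}.
\]
Take $\beta=\beta_0/4$, multiply by $(2N)^{1+\beta}$, and sum over $N=2^kN_0$.
\end{proof}

The remaining assertions need two finite-time estimates. For Lipschitz drifts, (i) below is due to \cite{SZ19}, and we follow the truncation idea of that paper.

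\begin{lemma}\label{l:finite}
\begin{itemize}
\item[(i)] For $T>0$, the measures $\Pi_T(\xi,\cdot)$ satisfy $T_2$ in the uniform metric, with a constant independent of $\xi$.
\item[(ii)] The solutions started from $\xi$ and $\xi'$ satisfy $\E\sup_x|u^\xi(1,x)-u^{\xi'}(1,x)|^2\le C\|\xi-\xi'\|_{L^2}^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Consider \eqref{z} on $[0,T]$ with $z(0)=0$ and $\lambda=0$. Lemma \ref{l:pert}(ii), applied on successive short windows, gives $\E^\Q\sup|z|^8\le C_T\E^\Q\|\varphi\|^8$. Switch $\varphi$ off when its accumulated norm reaches $x$. We get
\[
\Q(\sup|z|>x)\le\Q(\|\varphi\|>x)+C_Tx^{-8}\,\E^\Q(\|\varphi\|\wedge x)^8 .
\]
Integration against $x\,dx$ gives
\begin{equation}\label{second}
\E^\Q\sup|z|^2\le C_T\,\E^\Q\|\varphi\|^2 .
\end{equation}
It suffices to check $T_2$ for $\nu=f\,\Pi_T(\xi,\cdot)$ with $\log f$ bounded. Tilt by $f(u^\xi(T))$. As in \eqref{follmer}, the resulting drift satisfies $\frac12\E^\Q\|h\|^2=H(\nu|\Pi_T(\xi,\cdot))$. With $\varphi=-\sigma(u)h$, the pair $(u(T),u(T)+z(T))$ is a coupling of $\nu$ and $\Pi_T(\xi,\cdot)$. Now apply \eqref{second}.

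(ii) By comparison we may replace the initial values by $\xi\wedge\xi'$ and $\xi\vee\xi'$. The difference $z$ is then nonnegative, and (H2) gives
\[
z(t)\le e^{L_b(t-t_0)}P_{t-t_0}z(t_0)+\int_{t_0}^te^{L_b(t-t')}P_{t-t'}\big(\gamma\,dW(t')\big),\qquad|\gamma|\le L_\sigma z .
\]
With $t_0=0$, the bounded function $\psi(t)=\sup_x\|z(t,x)\|_8^2$ satisfies
\[
\psi(t)\le Ct^{-1/2}\|z(0)\|_{L^2}^2+C\int_0^t(t-t')^{-1/2}\psi(t')\,dt'.
\]
Hence $\psi(t)\le Ct^{-1/2}\|z(0)\|_{L^2}^2$ on $(0,1]$. Now take $t_0=1/2$ and use Lemma \ref{l:conv}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:main}(i) and (iii)]
In $\R^d$, the LSI implies $T_2$ and $T_2$ implies the Poincar\'e inequality, with constants independent of $d$ \cite{OV00,Go09}. By finite-dimensional projection, the same holds for the $L^2$ metric on $\X$. Lemmas \ref{l:finite}(i) and \ref{l:gap} therefore give
\[
\Var_\mu(g)=\int\Var_{\Pi_n(\xi,\cdot)}(g)\,\mu(d\xi)+\Var_\mu(\Pi_ng)\le CI(g)+\tfrac12\Var_\mu(g).
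\]
So $\mu$ satisfies the Poincar\'e inequality. By part (ii), $\Ent_\mu(g^2)\le CI(g)+C\mu(g^2)$. Rothaus's lemma \cite[Lemma 5.1.4]{BGL14} states that
\[
\Ent_\mu(g^2)\le\Ent_\mu\big((g-\mu(g))^2\big)+2\Var_\mu(g).
\]
These three inequalities prove (i).

For (iii) we split the entropy between the initial value and the noise, as in \cite{WZ20}. Let $\nu=f\mu$ with $\log f$ bounded, and let $\nu_0=(\Pi_1f)\mu$. By \eqref{follmer},
\[
H(\nu|\mu)=H(\nu_0|\mu)+\tfrac12\E^\Q\|h\|^2 .
\]
In the uniform metric, \eqref{second} with $\varphi=-\sigma(u)h$ gives $W_2(\nu,\nu_0\Pi_1)^2\le C\E^\Q\|h\|^2$. By (i), $\mu$ satisfies $T_2$ in the $L^2$ metric. Lemma \ref{l:finite}(ii) then gives $W_2(\nu_0\Pi_1,\mu)^2\le CH(\nu_0|\mu)$ in the uniform metric. The triangle inequality finishes the proof.
\end{proof}

\section{Failure of the inequality for linear drifts}\label{s:counter}

This section proves Theorem \ref{t:counter}; its notation is independent of that of Sections \ref{s:pert}--\ref{s:proof}. The coefficient $\sigma$ will equal $1$ except in thin layers of values, where it rises to $K$. In such a layer, a peak of the solution can widen into a plateau at little cost, and a plateau is cheaper to raise than a peak. A cascade of layers creates a range of heights over which the tail of $\mu$ decays too slowly for \eqref{lsi}.

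Let $\varepsilon>0$ be small, depending only on $\alpha$, with $1/\varepsilon$ an integer. Put $K=\varepsilon^{-70}$. Call $\sigma$ \emph{admissible} if it is Lipschitz and $1\le\sigma\le K$. Constants $C,c$ depend only on $\alpha$, and $C_K,c_K$ may also depend on $K$. We fix a number $n$ of layers and then a height $M$ that is large in terms of $\varepsilon$ and $n$. All estimates are uniform over admissible $\sigma$. Put $\eta=M^{-1/3}$.

\subsection{The cost of reaching a level}

Let $S_t=e^{-\alpha t}P_t$, which decays exponentially. By comparison, $|u^\xi-u^{\xi'}|\le u^{\xi\vee\xi'}-u^{\xi\wedge\xi'}$. Taking expectations, as in \cite{SZ26}, we obtain
\begin{equation}\label{L1}
\E\|u^\xi(t)-u^{\xi'}(t)\|_{L^1}\le e^{-ct}\|\xi-\xi'\|_{L^2}.
\end{equation}
Since $\sigma\le K$, Kolmogorov's criterion bounds the expected $C^{1/4}$-norm of the stochastic convolution by $C_K$, uniformly in time. Hence there is a unique invariant measure $\mu$. Moreover $\mu(\xi\ge\xi_*)\ge\frac12$ for $\xi_*=-C_K(x(1-x))^{1/4}$, after increasing $C_K$.

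Let $u$ start from $\xi_*$, and put $w=u/M$. For $0\le y\le4$, define
\[
\tau_y=\inf\{t:\max_xw(t,x)\ge y\},\qquad\pi(y)=\E e^{-\tau_y/M^3},\qquad V(y)=-M^{-2}\log\pi(y).
\]
The function $V$ is nondecreasing, $V(0)=0$, and $V(y)$ depends only on the restriction of $\sigma$ to $(-\infty,My]$. Girsanov's theorem and the Cauchy--Schwarz inequality give the following principle, which also holds conditionally after a stopping time.
\begin{itemize}
\item[(G)] If an event has probability at least $\frac12$ after the Girsanov change of measure with a drift $k$ such that $\|k\|^2\le M^2U$, then its original probability is at least $\frac14e^{-M^2U}$.
\end{itemize}
The drift $k=CM/\sigma(u)$ on $[0,1]^2$ shows that $V(4)\le1/r_0$ for some $r_0=r_0(\alpha)\in(0,1]$.

\begin{lemma}\label{l:tilt}
For $1\le y\le4$, let $d\Q_y=\pi(y)^{-1}e^{-\tau_y/M^3}d\PP$, and let $h$ be the drift of $W$ under $\Q_y$. Then $h\ge0$, and for $0\le y'\le y$,
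\begin{equation}\label{cost}
\E^{\Q_y}\,M^{-2}\int_{\tau_{y'}}^{\tau_y}\!\int_0^1h^2\le2(V(y)-V(y')).
\end{equation}
With $\Q_y$-probability tending to $1$ as $M\to\infty$, we have $|w-\bar w|\le\eta$ up to time $\tau_y$, where
\[
\bar w(t)=\int_0^tS_{t-t'}F(t')\,dt',\qquad F=\sigma(u)h/M\ge0 .
\]
Moreover, $V(1)\ge c_K>0$.
\end{lemma}

\begin{proof}
Let $k\ge0$ be a bounded elementary predictable field. By comparison, adding the drift $\epsilon k$ to the noise can only decrease $\tau_y$. Differentiating Girsanov's formula at $\epsilon=0$ gives $\E[e^{-\tau_y/M^3}\iint k\,dW]\ge0$. So the integrand of the martingale $m_t=\E[e^{-\tau_y/M^3}|\mathcal F_t]$ is nonnegative, which means $h\ge0$.

By the entropy formula for Girsanov transforms and Jensen's inequality,
\[
\tfrac12\E^{\Q_y}\int_{\tau_{y'}}^{\tau_y}\!\int_0^1h^2=\E^{\Q_y}\log\frac{m_{\tau_y}}{m_{\tau_{y'}}}\le\log\E^{\Q_y}\frac{e^{-\tau_{y'}/M^3}}{m_{\tau_{y'}}}\le\log\frac{\pi(y')}{\pi(y)} .
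\]

Next, $\Q_y(\tau_y>M^6)\le e^{-M^3}/\pi(y)\to0$. The field $M(w-\bar w)$ is $S_t\xi_*$ plus a stochastic convolution under $\Q_y$ with integrand bounded by $K$. Apply Lemma \ref{l:conv} on unit time intervals and use the decay of $S_t$. It follows that the supremum of this field over $[0,M^6]\times[0,1]$ is at most $M^{2/3}$ in absolute value, with probability tending to $1$.

Finally, for $y=1$ this event gives $1-\eta\le\max\bar w(\tau_1)\le CK\|h\1_{t\le\tau_1}\|/M$. With \eqref{cost}, this proves $V(1)\ge c_K$.
\end{proof}

\subsection{The cascade}

Put
\[
\delta_j=\varepsilon^{7j/4},\qquad r_j=r_0\varepsilon^j,\qquad U_j=\delta_j^2/r_j=\varepsilon^{5j/2}/r_0,\qquad\vartheta_j=\varepsilon^7\delta_j .
\]
We construct levels $1=y_{-1}<y_0<y_1<\dots$ with $y_i-y_{i-1}\in[\delta_i,2\delta_i]$, together with $\sigma$, so that
\begin{equation}\label{ind}
\begin{gathered}
\sigma=1\ \text{ on }\ [M(y_i-\delta_i/2),My_i],\\
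V(y_i)-V(y_{i-1})\le U_i,\qquad V(y_i)-V(y_i-\vartheta_i)\le\varepsilon^7U_i .
\end{gathered}
\end{equation}
In the next two lemmas we assume \eqref{ind} for $0\le i\le j$. We drop the index $j$, and put $\tau=\tau_y$, $\ell=\varepsilon^{11}r$ and $R=\varepsilon^{9/10}r$. Let $x_0$ be the leftmost maximum point of $w(\tau)$.

\begin{lemma}\label{l:flat}
With $\Q_y$-probability at least $\frac12$, we have $w(\tau)\ge-\eta$, $\dist(x_0,\{0,1\})\ge\varepsilon^{1/2}r$, and
\begin{equation}\label{flat}
y-w(\tau,x)\le\vartheta\Big(1+\frac{(x-x_0)^2}{\ell^2}+\cosh\frac{x-x_0}R\Big),\qquad x\in[0,1].
\end{equation}
\end{lemma}

\begin{proof}
Here ``energy'' means $M^{-2}\iint h^2$. By Lemma \ref{l:tilt} and Markov's inequality, the following hold together with probability at least $\frac12$:
\begin{itemize}
\item $|w-\bar w|\le\eta$ up to time $\tau$;
\item for all $i\le j$, the energy on $[\tau_{y_{i-1}},\tau]$ is at most $E_i=80\cdot2^{j-i}U_i$;
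\item the energy on $[\tau_{y-\vartheta},\tau]$ is at most $20\varepsilon^7U$.
\end{itemize}
The rest of the proof is deterministic. Extend $\bar w$ by $0$ to $t<0$ and to $x\notin[0,1]$. Let $\mathcal G_s$ be the heat semigroup on $\R$. Put $v_i=y_i+\eta-\bar w$, which is nonnegative up to time $\tau_{y_i}$. Write $v=v_j$, so that $y-w\le v$.

\textbf{Step 1. Crossing times.} Let $0<d\le\delta_i/2$. Up to time $\tau_{y_i}$, the function $(d/2-v_i)_+$ vanishes at $x=0,1$ and is a subsolution of the heat equation with source $F\1_{v_i<d/2}+C$. On $\{v_i<d/2\}$ we have $\sigma(u)=1$ and $t\ge\tau_{y_i-d}$. At a maximum point $x_i$ of $w(\tau_{y_i})$ we have $v_i\le2\eta$. Duhamel's formula at this point gives
\begin{equation}\label{weakH}
\frac d2\,\big(\mathcal G_s\1_{\{v_i(\tau_{y_i}-s)\ge d/2\}}\big)(x_i)\le2\eta+Cs^{1/4}E^{1/2}+Cs,
\end{equation}
where $E$ is the energy on $[\tau_{y_i-d},\tau_{y_i}]$.

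If $\tau_{y_i}-s<\tau_{y_i-d}$, the left side equals $d/2$. This is impossible for $d=\delta_i/2$ and $s=t_i:=c\,4^{i-j}r_i^2$, provided that $c$ is small. Hence the energy on $[\tau-t_i,\tau]$ is at most $E_i$.

\textbf{Step 2. A rough bound.} For $\tau-t_j/2\le t\le\tau$, let $w_1(t)=S_{t-\tau+t_j}\bar w(\tau-t_j)$. Then $0\le\bar w-w_1\le CK\delta$. For $s\le1$, the operator $\partial_{xx}S_s$ has norm at most $C/s$ on $L^\infty$ and at most $Cs^{-5/4}$ from $L^2$ to $L^\infty$. Splitting the past at the times $\tau-t_i$, we get
\[
|\partial_{xx}w_1|+|\partial_tw_1|\le\frac C{t_0}+CK\sum_{i<j}E_i^{1/2}t_{i+1}^{-3/4}
\le CK\varepsilon^{-3/2}\frac\delta{r^2}\sum_{i\le j}(4\varepsilon^{1/4})^{j-i}.
\]
The last sum is at most $2$. Extend $w_1$ to an odd $2$-periodic function of $x$. Then $y+\eta-w_1$ is nonnegative on $\R$ and is at most $CK\delta$ at $(\tau,x_0)$. Any nonnegative function $\psi$ on $\R$ satisfies $|\psi'|^2\le2\psi\sup|\psi''|$. Taylor's formula therefore gives
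\begin{equation}\label{rough}
v(t,x)\le\varepsilon^{-72}\delta\big(1+(x-x_0)^2/r^2\big),\qquad\tau-t_j/2\le t\le\tau .
\end{equation}
This holds for $x\in[0,1]$, and hence for all $x\in\R$.

\textbf{Step 3. Improvement.} Let $(d,r_d)$ be either $(\delta/2,r)$ or $(\vartheta,\varepsilon^7r)$. In both cases $r_d^2\le2d$, and $E\le Cd^2/r_d$ in \eqref{weakH} with $i=j$. Let $\psi=(v-d/2)_+$. Since $F\ge0$, this is a subsolution on $[0,1]$ with source $C$. Outside $[0,1]$ it equals its constant boundary value. The reflection principle for Brownian motion gives
\begin{equation}\label{sub}
\psi(t)\le2\mathcal G_s\psi(t-s)+Cs .
\end{equation}
Let $\Sigma(\rho)$ be the supremum of $\psi$ over $[\tau-\rho^2,\tau]\times[x_0-\rho,x_0+\rho]$.

Take $\varepsilon^{1/2}r_d\le\rho\le\varepsilon^{1/4}r_d$, and let $O=\{x:\psi(\tau-2\rho^2,x)>0\}$. By \eqref{weakH}, $\mathcal G_{2\rho^2}\1_O(x_0)\le C\varepsilon^{1/8}$. By the Cauchy--Schwarz inequality, $\mathcal G_s\1_O(x)\le C\varepsilon^{1/16}$ whenever $\rho^2\le s\le2\rho^2$ and $|x-x_0|\le\rho$.

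Put $\Lambda=\log(1/\varepsilon)$. Apply \eqref{sub} from time $\tau-2\rho^2$. By \eqref{rough}, the points farther than $\Lambda\rho$ from $x_0$ contribute at most $C\varepsilon^{-72}\delta e^{-\Lambda^2/16}$. Thus
\[
\Sigma(\rho)\le C\varepsilon^{1/16}\,\Sigma(\Lambda\rho)+C\varepsilon^{1/2}d .
\]
Also $\Sigma(\varepsilon^{1/4}r_d)\le C\varepsilon^{-79}d$ by \eqref{rough}. For small $\varepsilon$ we have $\Lambda^{1300}\le\varepsilon^{-1/4}$, so we may iterate $1300$ times. This gives $\Sigma(\varepsilon^{1/2}r_d)\le d/2$.

Hence $v(\tau,x)\le\vartheta$ for $|x-x_0|\le\varepsilon^{15/2}r$, and $v(\tau,x)\le\delta/2$ for $|x-x_0|\le\varepsilon^{1/2}r$. The second interval lies in $(0,1)$, because $v>1$ outside $(0,1)$. These two bounds give \eqref{flat} on that interval. Beyond it, $|x-x_0|/R\ge\varepsilon^{-2/5}$, and \eqref{flat} follows from \eqref{rough}.
\end{proof}

\begin{lemma}\label{l:plateau}
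Suppose in addition that $\sigma=K$ on $[M(y+\vartheta),M(y+4\vartheta)]$. Let $\mathcal A$ be the event that $w\ge y+2\delta_{j+1}$ on $[\tau+\frac34R^2,\tau+R^2]\times[x_0-\frac R2,x_0+\frac R2]$. Then
\begin{equation}\label{plateau}
\E\big[e^{-(\tau+1)/M^3}\1_{\mathcal A}\big]\ge\pi(y)\,e^{-M^2U_{j+1}}.
\end{equation}
\end{lemma}

\begin{proof}
Condition on $\mathcal F_\tau$ and assume the conclusion of Lemma \ref{l:flat}. Move the origin to $(\tau,x_0)$, and work on $0\le t\le R^2$.

\textbf{Step 1. A barrier.} Put $x^*(t)=\min\{t/(2\ell),2R\}$ and
\[
\Gamma=\vartheta\Big(1+\frac{x^2+2t}{\ell^2}+e^{t/2R^2}\cosh\frac xR\Big),\qquad
\chi=y-\Gamma+\vartheta\big(e^{(x^*(t)-|x|)/\ell}-1\big).
\]
For $x\ne0$ we have $(\partial_t-\frac12\partial_{xx})\chi\le-\vartheta/\ell^2\le-4|\alpha|$.

Let $m(t)$ equal $y-7\vartheta$ for $t\le8\ell^2$ and $y+3\vartheta$ for $t\ge9\ell^2$, with linear interpolation. The function $e^a-4a$ exceeds $-2$ for $a\ge0$ and exceeds $38$ for $a\ge4$, and $R/\ell$ is large. Hence $\chi>m+\vartheta$ on $\{x=0\}$ and on $\{t\ge R^2/2,\ |x|\le R\}$.

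Fix a smooth concave $\Psi$ with $\Psi(a)=a$ for $a\le-1$ and $\Psi(a)=0$ for $a\ge1$. Fix a smooth $\zeta$ with values in $[0,1]$, supported in $\{t\ge\frac12,|x|\le1\}$ and equal to $1$ on $[\frac34,1]\times[-\frac12,\frac12]$. Define
\[
\phi=m+\vartheta\,\Psi\Big(\frac{\chi-m}\vartheta\Big)+2\delta_{j+1}\,\zeta\Big(\frac t{R^2},\frac xR\Big),\qquad
F^*=\big(\partial_t\phi-\tfrac12\partial_{xx}\phi+4|\alpha|\big)_+ .
\]
The function $\phi$ is smooth in $x$, since $\Psi$ is constant near the kink of $\chi$. By \eqref{flat} and $2R\le\varepsilon^{1/2}r$, we have $\phi\le y-\Gamma\le w$ at $t=0$ and at both ends of the interval.

\textbf{Step 2. The cost.} Use the drift $k=MF^*\1_{|w-\phi|\le\vartheta}/\sigma(u)$. The function $F^*$ vanishes where $\chi<m-\vartheta$, and so for $|x|>\max\{x^*(t),3\ell\}$. Off the support of the $\zeta$-term, $F^*\le C\Gamma^2/(\vartheta\ell^2)$, because $|\partial_x\chi|\le C\Gamma/\ell$ where $|\chi-m|\le\vartheta$. We split $M^{-2}\|k\|^2$ into three parts.
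\begin{itemize}
\item For $t\le9\ell^2$ we have $\Gamma\le C\vartheta$ on the support of $F^*$. This part is at most $C\vartheta^2/\ell=C\varepsilon^{1/2}U_{j+1}$.
\item On the support of the $\zeta$-term, $F^*\le C+C\delta_{j+1}/R^2$. This part is at most $C(R^3+\delta_{j+1}^2/R)\le C\varepsilon^{1/10}U_{j+1}$.
\item On the rest of the support of $k$ we have $\phi\in[y+2\vartheta,y+3\vartheta]$, so $\sigma(u)=K$. Also $\Gamma\le C\vartheta R^2/\ell^2$. This part is at most $CK^{-2}\vartheta^2R^{11}\ell^{-12}\le C\varepsilon^{22}U$.
\end{itemize}
Altogether $\|k\|^2\le CM^2\varepsilon^{1/10}U_{j+1}$.

\textbf{Step 3. Comparison.} Under the new measure, write $w=\tilde w+Z$, where $Z$ is the stochastic convolution started at time $0$. With probability at least $\frac12$ we have $|Z|\le\eta$. The remainder solves
\[
(\partial_t-\tfrac12\partial_{xx})\tilde w=-\alpha\tilde w+F^*\1_{|w-\phi|\le\vartheta},
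\]
so $\tilde w\ge-1$. Where $0<\phi-\tilde w\le\vartheta/2$, the indicator equals $1$ and $|\tilde w|\le4$. Hence $(\partial_t-\frac12\partial_{xx})(\phi-\tilde w)\le0$ there. By the maximum principle, $\phi-\tilde w\le0$ up to the first time at which it reaches $\vartheta/2$, and therefore at all times. Thus $w\ge\phi-\eta$, which implies $\mathcal A$.

By (G) and Lemma \ref{l:flat}, $\E[e^{-\tau/M^3}\1_{\mathcal A}]\ge\frac18\pi(y)\exp(-CM^2\varepsilon^{1/10}U_{j+1})$. This gives \eqref{plateau} for small $\varepsilon$ and large $M$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:counter}]
Suppose that an admissible $\sigma$ is given on $(-\infty,M]$ and equals $1$ near $M$. Continue it by $1$. Then $V(y_{-1}+2\delta_0)-V(y_{-1})\le U_0$.

Whenever $V(y_{i-1}+2\delta_i)-V(y_{i-1})\le U_i$, divide $[y_{i-1}+\delta_i,y_{i-1}+2\delta_i]$ into $\varepsilon^{-7}$ intervals of length $\vartheta_i$. On one of them $V$ increases by at most $\varepsilon^7U_i$. Let $y_i$ be its right endpoint. Then \eqref{ind} holds for $i$.

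Now redefine $\sigma$ smoothly above $My_i$, so that it equals $K$ on $[M(y_i+\vartheta_i),M(y_i+4\vartheta_i)]$ and $1$ beyond $M(y_i+5\vartheta_i)$. This leaves $V$ unchanged on $[0,y_i]$. By Lemma \ref{l:plateau}, $V(y_i+2\delta_{i+1})-V(y_i)\le U_{i+1}$, and the construction continues. We stop after the layer above $y=y_{n-1}$. What follows holds for every admissible continuation of $\sigma$ beyond $4M$.

Partition $[0,1]$ into intervals $J$ with lengths in $[r_n,2r_n]$. Let $\Phi_J(\xi)$ be the average of $\xi$ over $J$, and let $T_J(a)=\mu(\Phi_J\ge a)$. By comparison, $T_J(a)\ge\frac12\PP(\Phi_J(u(t))\ge a)$ for all $t$. Integrate this against $M^{-3}e^{-t/M^3}dt$. Since $R\ge4r_n$, the plateau in \eqref{plateau} contains one of the intervals $J$. So for some $J$ and some $c_n>0$ independent of $M$,
\[
T_J(M(y+2\delta_n))\ge c_nM^{-3}\pi(y)\,e^{-M^2U_n}.
\]
In the other direction, compare $u$ with a stationary solution at time $M^3$, using \eqref{L1}. This gives
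\[
T_J(M(y+\delta_n))\le\PP(\tau_y\le M^3)+e^{-cM^3/2}\le3\pi(y)\le e^{-c_KM^2/2}.
\]
For large $M$, the ratio of the larger of these two tails to the smaller is therefore at most $\exp(2M^2U_n-1)$.

Suppose that \eqref{lsi} holds with a constant $C_{\rm LS}$. Let $a\ge M(y+\delta_n)$ and $\Delta>0$. Take for $g$ a smooth function of $\Phi_J$ that rises from $0$ to $1$ on $[a,a+\Delta]$ with slope at most $2/\Delta$. By Jensen's inequality, $\Ent_\mu(g^2)\ge\mu(g^2)\log(1/T_J(a))$. Hence
\[
\tfrac12c_KM^2\,T_J(a+\Delta)\le\frac{4C_{\rm LS}}{r_n\Delta^2}\,T_J(a).
\]
For $\Delta=C_K(C_{\rm LS}/r_n)^{1/2}/M$, this says that $T_J(a+\Delta)\le T_J(a)/e$. Iterating and comparing with the ratio above, we get $M\delta_n/\Delta\le2M^2U_n$. That is,
\[
C_{\rm LS}\ge c_K\,r_n^3/\delta_n^2=c_K\,r_0^3\,\varepsilon^{-n/2}.
\]

Carry out the construction for $n=1,2,\dots$ at heights $M_n$ with $M_{n+1}\ge8M_n$, and let $\sigma=1$ elsewhere. Then no finite $C_{\rm LS}$ is possible. In the $n$-th block we can arrange $|\sigma^{(k)}|\le C_kK(M_n\vartheta_n)^{-k}$ for $k\ge1$. Taking the $M_n$ large enough gives the stated bounds on the derivatives.
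\end{proof}

\section{Appendix}

The following is a weighted form of the factorization estimate of Da Prato, Kwapie\'n and Zabczyk \cite{DKZ87}.

\begin{lemma}\label{l:conv}
Let $s\le1$ and $q\ge8$. Let $\omega>0$ be a deterministic continuous function on $[t_0,t_0+s)\times[0,1]$ such that $\omega(t,x)\le C_0e^{|x-x'|/\sqrt s}\omega(t',x')$ for $t'\le t$. Let $\gamma$ be predictable, and put
\[
Z(t,x)=\int_{t_0}^t\int_0^1p_{t-t'}(x,x')\gamma(t',x')\,W(dt',dx').
\]
Then
\[
\big\|\sup_{t,x}\omega|Z|\big\|_q\le C_qC_0^2\,s^{\frac14-\frac1{2q}}\sup_{t,x}\|\omega(t,x)\gamma(t,x)\|_q .
\]
\end{lemma}

\begin{proof}
The kernel $p_t$ is dominated by the Gaussian kernel. So for $t\le s$,
\begin{equation}\label{gauss}
e^{|x-x'|/\sqrt s}\,p_t(x,x')\le Ct^{-1/2}e^{-|x-x'|^2/4t}.
\end{equation}
Fix $\nu\in(\frac3{2q},\frac14)$. Let $Y$ be defined like $Z$, with the extra factor $(t-t')^{-\nu}$ in the integrand. The stochastic Fubini theorem gives
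\[
Z(t)=\frac{\sin\pi\nu}\pi\int_{t_0}^t(t-t')^{\nu-1}P_{t-t'}Y(t')\,dt'.
\]
By \eqref{gauss} and H\"older's inequality,
\[
\sup\omega|Z|\le C_qC_0\,s^{\nu-\frac3{2q}}\Big(\iint|\omega Y|^q\,dx\,dt\Big)^{1/q}.
\]
By \eqref{gauss} and the Burkholder--Davis--Gundy inequality, $\|\omega Y(t,x)\|_q\le C_qC_0\,s^{\frac14-\nu}\sup\|\omega\gamma\|_q$. The window has measure $s$, and the result follows.
\end{proof}

\end{document}
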